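# A short self-contained proof of the Fischler–Nakamaye base locus theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischler and Nakamaye determined, up to constants, the common zeros of the polynomials that vanish to a given order on a box in a finitely generated subgroup of a commutative algebraic group. Their proof relies on Philippon's multiplicity estimate and on an interpolation estimate obtained from Seshadri constants and vanishing theorems. We prove the full theorem without using any zero, multiplicity or interpolation estimate. Both halves follow from one lower bound for a Hilbert function, which comes from Cramer's rule and the pigeonhole principle. The same bound gives the order of magnitude of the rank of the evaluation map in every degree.

## 1. Introduction

### The theorem

We work over an algebraically closed field $k$, for instance $\mathbb C$. Let $G\subset\mathbb P^N$ be a connected commutative algebraic group of dimension $n\ge1$, with closure $\overline G$. Algebraic subgroups are reduced but need not be connected.

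Fix $\gamma_1,\dots,\gamma_l\in G$. Let $\Gamma_j$ be the group generated by $\gamma_1,\dots,\gamma_j$, with $\Gamma_0=0$. For $S=(S_1,\dots,S_l)$ with real $S_1\ge\dots\ge S_l\ge1$, and for $\lambda>0$, put
$$\Gamma(\lambda S)=\Big\{\sum_j v_j\gamma_j:\ v_j\in\mathbb Z,\ |v_j|<\lambda S_j\Big\}.$$
For positive integers $T$ and $D$, let $\mathcal B(S,T,D)$ be the set of common zeros in $G$ of the sections in $H^0(\overline G,\mathcal O(D))$ that vanish to order $T$ on $\Gamma(S)$. Throughout, "to order $T$" means to order at least $T$, on the group under consideration.

For an algebraic subgroup $K$ put, with $S_{l+1}=1$,
$$\nu(K)=\prod_{j=1}^l S_j^{\operatorname{rk}(\Gamma_j\cap K)-\operatorname{rk}(\Gamma_{j-1}\cap K)}=\prod_{j=1}^l (S_j/S_{j+1})^{\operatorname{rk}(\Gamma_j\cap K)}.\tag{1}$$
The points $(\dim K,\log\nu(K))$ form a finite set, and $K$ gives the same point as its identity component. The upper boundary of their convex hull is a concave polygon. By Lemma 7 below, its vertices come from unique connected subgroups
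$$0=H_0\subsetneq H_1\subsetneq\dots\subsetneq H_r=G.$$
Its slopes are the numbers $\log\mathfrak S_i$, where
$$\mathfrak S_i=\big(\nu(H_{i+1})/\nu(H_i)\big)^{1/(\dim H_{i+1}-\dim H_i)}\qquad(0\le i<r).$$
These are the subgroups and numbers of [FN]. There $H_{i+1}$ is obtained from $H_i$ by maximizing first the slope and then the dimension, which amounts to passing to the next vertex.

**Theorem A** ([FN, Theorems 2.1 and 2.2]).

1. There is $c>0$, depending only on $G\subset\mathbb P^N$ and $\gamma_1,\dots,\gamma_l$, such that for $0\le i<r$ and $D\ge c\,\mathfrak S_iT$,
$$\mathcal B(S,T,D)\subset\Gamma(S)+H_i.$$
2. For $0<\varepsilon<1$ there is $c'>0$, depending only on the same data and on $\varepsilon$, such that for $1\le i\le r$ and $D\le\mathfrak S_{i-1}T/c'$,
$$\Gamma((1-\varepsilon)S)+H_i\subset\mathcal B(S,T,D).$$

If all the $S_j$ equal $s>1$, the chain does not depend on $s$, and $\mathfrak S_i=s^{\mu_i}$ with
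$$\mu_i=\frac{\operatorname{rk}(\Gamma_l\cap H_{i+1})-\operatorname{rk}(\Gamma_l\cap H_i)}{\dim H_{i+1}-\dim H_i}.$$
Put $\mu_{-1}=+\infty$ and $\mu_r=-\infty$. The first inclusion is trivial for $i=r$, and the second for $i=0$. So both hold whenever $0\le i\le r$ and $c\,s^{\mu_i}T\le D\le s^{\mu_{i-1}}T/c'$. This is [FN, Theorem 1.1].

### Previous work

The case $i=r$ of part 2 is a multiplicity estimate. Such estimates are due to Masser and Wüstholz [MW] for $T=1$, and to Philippon [P] and Wüstholz [W] in general. The case $i=0$ of part 1 is a kind of interpolation estimate. Such estimates are due to Masser [Ma], Fischler [F], and Fischler and Nakamaye [FN2]. The chain of subgroups originates in work of Nakamaye [N].

The only proof of Theorem A that we know is the one in [FN]. It quotes two substantial theorems:

- Philippon's estimate [P], proved with differential operators and a Bézout inequality with multiplicities;
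- the interpolation estimate of [FN2], proved with Serre compactifications, Seshadri exceptional subvarieties and vanishing theorems.

It then uses an inductive counting lemma and a descending induction along the chain, interpolating in both $H_{i+1}/H_i$ and $G/H_{i+1}$.

### What is new

We give a complete proof of Theorem A with the following simplifications.

- A single inequality without multiplicities, Proposition 5, replaces both quoted theorems. We prove it from scratch.
- Multiplicities are restored at the end, by taking $T$-th powers in part 1 and by a dimension count in part 2. Nothing is differentiated, and Bézout's theorem is not used.
- There is no induction along the chain. Part 1 is one step in $G/H_i$, and part 2 is one step in $H_i$.
- The counting lemma needs no induction and no case distinction.

Besides the Nullstellensatz, dimension theory and Hilbert polynomials, we use two standard facts. A quotient $G/H$ is a quasi-projective algebraic group, and sections of $\mathcal O(D)$ on $\overline G$ come from forms when $D$ is large. As in [FN], the constants are not explicit. We do not recover the sharp constants of [P] or [FN2], which Theorem A does not need.

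The proof occupies Sections 2–5. Section 6 adds a by-product. Waldschmidt asked what can be said about the evaluation map between the ranges of multiplicity and interpolation estimates, and [FN, §1] notes that no non-trivial lower bound for its rank was known there. Theorem B determines this rank up to constants.

Several ingredients have known sources. Lemma 1 is a form of the classical duality between Bezoutians and residues; see [SS]. Lemma 2 is a weak variant of the lower bound of Chardin and Philippon [CP]. Lemma 3(b) is a weak form of inequalities of Waldschmidt, Masser, Wüstholz and Esnault–Viehweg; see [A] and [EV]. The pigeonhole and stabilizer argument in Proposition 5 comes from zero estimates [MW], [Mo]. Lemma 7 is the usual argument for Harder–Narasimhan polygons; compare [FN, §4]. All of these are proved below.

### Notation

Let $\Omega\subset G$ be finite and non-empty, let $T\ge1$ be an integer, and let $D\ge0$ be real. We write $B_G(\Omega,T,D)$ for the set of common zeros in $G$ of the *forms* of degree at most $D$ that vanish to order $T$ on $\Omega$. This set contains $\Omega$, grows with $\Omega$, and shrinks as $D$ grows.

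For $Y\subset\mathbb P^N$ and an integer $D\ge0$, let $h(Y,D)$ be the dimension of the space of forms of degree $D$ modulo those vanishing on $Y$. It is non-decreasing in $Y$ and $D$, and $h(Y,D)\le|Y|$.

Let $\rho(\Omega,T,D)$ be the rank of the evaluation map from forms of degree $D$ to $\bigoplus_{\omega\in\Omega}\mathcal O_{G,\omega}/\mathfrak m_\omega^T$, where forms are dehomogenized at each point.

Finally, $\Omega[j]=\Omega+\dots+\Omega$ with $j$ summands, and $\Omega\bmod K$ is the image of $\Omega$ in $G/K$.

## 2. Three lemmas on polynomials

This section does not use the group law. In the first two lemmas, $D\ge1$ is an integer and $Z\subset\mathbb P^N$ is the zero set of some forms of degree at most $D$.

**Lemma 1.** *Let $y$ be an isolated point of $Z$, and let $Y\subset Z\setminus\{y\}$ be finite. Some form of degree $ND$ vanishes on $Y$ but not at $y$.*

*Proof.* Choose an affine chart containing $Y\cup\{y\}$ in which $y=0$. Let $f$ be the column of dehomogenized equations of $Z$, and let $R=k[[z_1,\dots,z_N]]$. Since $0$ is an isolated zero, the Nullstellensatz gives an integer $q\ge1$ and a matrix $C$ over $R$ with
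$$Cf(z)=(z_1^q,\dots,z_N^q)^t.$$

Take new variables $x=(x_1,\dots,x_N)^t$ and write $f(z)-f(x)=A(x,z)(z-x)$, where $A$ is a matrix of polynomials of degree at most $D$. Then $M(x)=CA(x,z)$ is an $N\times N$ matrix over $R[x]$, of degree at most $D$ in $x$, and
$$M(x)\,(z-x)=(z_1^q,\dots,z_N^q)^t\qquad\text{for }x\in Y\cup\{0\}.\tag{2}$$

We may arrange that $M(0)=\operatorname{diag}(z_1^{q-1},\dots,z_N^{q-1})$. Indeed, by (2), each row of $M(0)$ minus this diagonal matrix is a linear relation among $z_1,\dots,z_N$. It is therefore an $R$-combination of the trivial relations $z_je_i-z_ie_j$, where the $e_i$ are the unit row vectors. Subtract the same combination of the vectors $(z_j-x_j)e_i-(z_i-x_i)e_j$ from that row of $M(x)$. This preserves (2) and the degree bound.

Let $L(x)$ be the coefficient of $(z_1\cdots z_N)^{q-1}$ in $\det M(x)$. It is a polynomial of degree at most $ND$, and $L(0)=1$.

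Now let $x\in Y$. By (2) and Cramer's rule, $(z_j-x_j)\det M(x)$ lies in the ideal $(z_1^q,\dots,z_N^q)$ for every $j$. As $x\ne0$, some $z_j-x_j$ is a unit of $R$. So $\det M(x)$ lies in this ideal, and $L(x)=0$. Homogenize $L$. ∎

**Lemma 2.** *If $V_1,\dots,V_m$ are distinct irreducible components of $Z$ of dimension $d$, then*
$$h(V_1\cup\dots\cup V_m,\,ND)\ge mD^d.$$

*Proof.* For $d=0$ this follows from Lemma 1. For $d\ge1$, take general hyperplanes $\Pi_1,\dots,\Pi_D$, and choose a component $W_{jt}$ of each $V_j\cap\Pi_t$. It has dimension $d-1$. By generality, $V_j\cap\Pi_t$ meets every other component of $Z$, and every other $\Pi_u$, in dimension at most $d-2$ (so not at all if $d=1$).

Hence the $W_{jt}$ are $mD$ distinct components of $Z\cap(\Pi_1\cup\dots\cup\Pi_D)$. This set is again defined by forms of degree at most $D$, so induction on $d$ applies. ∎

**Lemma 3.** *Let $E\ge0$ and $T\ge1$ be integers, and put $m=(E+1)T$.*

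(a) *We have $\rho(\Omega,T,m)\ge h(\Omega,E)\,T^n/n!$.*

(b) *If $B_G(\Omega,1,E)=G$, then $B_G(\Omega,T,m/c)=G$, where $c\ge1$ depends only on $G\subset\mathbb P^N$.*

*Proof.* (a) By linear algebra there are a subset $\Omega_0\subset\Omega$ of size $h(\Omega,E)$ and forms $L_\omega$ of degree $E$, for $\omega\in\Omega_0$, such that $L_\omega$ vanishes on $\Omega_0\setminus\{\omega\}$ but not at $\omega$.

Let $Q$ run over the forms of degree $T$. Then $L_\omega^TQ$ takes every value in $\mathcal O_{G,\omega}/\mathfrak m_\omega^T$, and it vanishes to order $T$ on $\Omega_0\setminus\{\omega\}$. So the evaluation map for $\Omega_0$ is surjective in degree $m$. Since $G$ is smooth, each point contributes $\binom{T+n-1}{n}\ge T^n/n!$ to the rank.

(b) The function $h(G,\cdot)$ is positive and is eventually a polynomial of degree $n$. The hypothesis therefore gives $h(\Omega,E)=h(G,E)\gg(E+1)^n$, and (a) gives $\rho(\Omega,T,m)\gg m^n$.

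Suppose a form $P$ of degree $\delta\le m$ vanishes to order $T$ on $\Omega$ but is not zero on $G$. Multiplication by $P$ is injective on the homogeneous coordinate ring of $\overline G$, and the multiples of $P$ lie in the kernel of the evaluation map. Thus
$$m^n\ll\rho(\Omega,T,m)\le h(G,m)-h(G,m-\delta)\ll\delta\,m^{n-1}.$$
So $\delta\gg m$. ∎

## 3. The main inequality

**Lemma 4.** *Let $\pi:G\to G'$ be a homomorphism of connected commutative algebraic groups, each embedded in a projective space. There is an integer $a\ge1$ such that, for all $g\in G'$ and all $\Omega,T,D$,*
$$g+\pi\big(B_G(\Omega,T,aD)\big)\subset B_{G'}\big(g+\pi(\Omega),T,D\big).$$

*Proof.* Cover $G\times G'$ by finitely many non-empty open sets, on each of which the map $(x,g)\mapsto g+\pi(x)$ is given by a tuple $F$ of bihomogeneous forms. Let $a$ bound their degrees in $x$. Since $G\times G'$ is irreducible, each $F(x,g)$ is everywhere a multiple of a coordinate vector of $g+\pi(x)$. The factor is locally a regular function, which may have zeros.

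Suppose a form $P$ of degree at most $D$ vanishes to order $T$ on $g+\pi(\Omega)$. Then, for each $F$, the form $P(F(\cdot,g))$ has degree at most $aD$ and vanishes to order $T$ on $\Omega$. So it vanishes at any given $x\in B_G(\Omega,T,aD)$. Choosing $F$ with $F(x,g)\ne0$ shows that $P$ vanishes at $g+\pi(x)$. ∎

For the rest of this section, take $a$ from Lemma 4 for the identity map of $G$. Enlarge it so that $\overline G$ is defined by forms of degree at most $a$. For integers $D\ge a$, the set $B_G(\Omega,1,D)$ is then open in a projective set defined by forms of degree at most $D$. So Lemmas 1 and 2 apply to its isolated points and to its components. Put
$$b=(aN)^{n+2},\qquad\Omega^*=\Omega[n+2].$$

**Proposition 5.** *Let $\Omega\subset G$ be a finite set containing $0$, and let $E\ge1$ be an integer. There are an integer $d$ with*
$$\dim B_G(\Omega,1,bE)\le d\le\dim B_G(\Omega^*,1,E)$$
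*and an algebraic subgroup $K$ with $\dim K\le d$ such that*
$$|\Omega\bmod K|\,E^d\le h(\Omega^*,bE).\tag{3}$$

*Proof.* For $1\le j\le n+2$ put $E_j=(aN)^{n+3-j}E$ and $Z_j=B_G(\Omega[j],1,E_j)$. For $j\le n+1$, Lemma 4 gives
$$Z_j\subset Z_j+\Omega\subset B_G(\Omega[j+1],1,NE_{j+1})\subset Z_{j+1}.\tag{4}$$
These $n+2$ nested sets $Z_j$ are non-empty, so $\dim Z_j=\dim Z_{j+1}$ for some $j$. Call this dimension $d$. It lies in the stated range.

Let $V$ be a component of $Z_j$ of dimension $d$, and let $K=\{g\in G:g+V=V\}$ be its stabilizer. This is an algebraic subgroup. A translate of $K$ lies in $V$, so $\dim K\le d$.

By (4), the set $V+\Omega$ is a union of $|\Omega\bmod K|$ distinct $d$-dimensional components of $Z_{j+1}$. Also by (4), every form of degree $NE_{j+1}$ that vanishes on $\Omega[j+1]$ vanishes on $V+\Omega$. Hence, by Lemma 2,
$$|\Omega\bmod K|\,E_{j+1}^d\le h(V+\Omega,NE_{j+1})\le h(\Omega[j+1],NE_{j+1})\le h(\Omega^*,bE).$$
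Since $E\le E_{j+1}$, this proves (3). ∎

The right side of (3) has two trivial upper bounds, $|\Omega^*|$ and $h(G,bE)$. The first gives an interpolation estimate, and the second a multiplicity estimate.

**Corollary 6.** *There is $c\ge1$, depending only on $G\subset\mathbb P^N$, such that the following hold for every finite $\Omega\ni0$ and every integer $T\ge1$.*

(a) *If $\sigma\ge1$ and $|\Omega^*|\le|\Omega\bmod K|\,\sigma^{\max(1,\dim K)}$ for all algebraic subgroups $K$, then $B_G(\Omega,T,c\sigma T)=\Omega$.*

(b) *If $\sigma>0$ and $|\Omega\bmod K|\ge\sigma^{n-\dim K}$ for all algebraic subgroups $K$, then $B_G(\Omega^*,T,\sigma T/c)=G$.*

*Proof.* (a) Apply Proposition 5 with $E=\lfloor\sigma\rfloor+1\le2\sigma$. It gives $|\Omega\bmod K|\,E^d\le|\Omega^*|$. Since $E>\sigma$ and $d\ge\dim K$, the hypothesis forces $d=0$. So $B_G(\Omega,1,bE)$ is finite.

Applying Lemma 1 to each of its points outside $\Omega$, with $Y=\Omega$, gives $B_G(\Omega,1,NbE)=\Omega$. Taking $T$-th powers of forms gives $B_G(\Omega,T,NbET)=\Omega$.

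(b) Choose $c_0\ge1$ such that $h(G,bE)<c_0E^n$ for all integers $E\ge1$. Put $E=\lfloor\sigma/c_0\rfloor$. We claim that $B_G(\Omega^*,1,E)=G$. This is trivial if $E=0$. Otherwise apply Proposition 5. If $d<n$, then
$$c_0E^n>|\Omega\bmod K|\,E^d\ge\sigma^{n-d}E^d\ge c_0E^n,$$
which is absurd. So $d=n$, and the claim follows. Since $E+1>\sigma/c_0$, Lemma 3(b) completes the proof. ∎

## 4. The chain and the counting lemma

**Lemma 7.** *Each vertex of the polygon of Section 1 comes from a unique connected subgroup $H_i$, and $H_i\subset H_{i+1}$. As $S$ varies, only finitely many subgroups occur in this way.*

*Proof.* Choose connected subgroups $H_0,\dots,H_r$ representing the vertices from left to right. Necessarily $H_0=0$ and $H_r=G$. Fix $i<r$ and put
$$\psi(K)=\log\nu(K)-(\dim K)\log\mathfrak S_i.$$
The maximizers of $\psi$ are the subgroups whose points lie on the edge of slope $\log\mathfrak S_i$. They all have dimension at most $\dim H_{i+1}$.

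We have $\Gamma_j\cap(K+K')\supset(\Gamma_j\cap K)+(\Gamma_j\cap K')$ and $S_j/S_{j+1}\ge1$. So the second formula in (1) gives
$$\psi(K+K')+\psi(K\cap K')\ge\psi(K)+\psi(K').$$
Thus the sum of two maximizers is a maximizer. If $K$ is a connected maximizer, it follows that $\dim(K+H_{i+1})\le\dim H_{i+1}$, so $K\subset H_{i+1}$. This proves both $H_i\subset H_{i+1}$ and the uniqueness of $H_{i+1}$.

By uniqueness, no other connected subgroup has the same dimension as $H_i$ and the same ranks $\operatorname{rk}(\Gamma_j\cap H_i)$, $1\le j\le l$. There are only finitely many possibilities for these integers. ∎

Since $\nu$ is non-decreasing under inclusion, $\mathfrak S_0>\dots>\mathfrak S_{r-1}\ge1$. Every point $(\dim K,\log\nu(K))$ lies on or below the line through each edge. Using the two edges at the vertex of $H_i$, we obtain for every algebraic subgroup $K$
$$\frac{\nu(K)}{\nu(H_i)}\le\mathfrak S_i^{\dim K-\dim H_i}\quad(i<r),\qquad\frac{\nu(H_i)}{\nu(K)}\ge\mathfrak S_{i-1}^{\dim H_i-\dim K}\quad(i\ge1).\tag{5}$$

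**Lemma 8.** *Fix an algebraic subgroup $H$ and $\lambda>0$. Uniformly in $S$ and in the algebraic subgroup $K\subset H$:*

(a) $|(\Gamma(\lambda S)\cap H)\bmod K|\gg\nu(H)/\nu(K)$;

(b) $|\Gamma(\lambda S)\bmod H|\ll\nu(G)/\nu(H)$.

*Proof.* Let $I_\lambda=\{v\in\mathbb Z^l:|v_j|<\lambda S_j\text{ for all }j\}$. Call the position of the last non-zero coordinate of a vector its *pivot*. For a subgroup $\Lambda\subset\mathbb Z^l$, let $J(\Lambda)$ be the set of pivots of its non-zero elements, and put $w(\Lambda)=\prod_{j\in J(\Lambda)}S_j$. We claim that for fixed $\Lambda$, uniformly in $S$ and in the subgroup $\Lambda'\subset\Lambda$,
$$|(I_\lambda\cap\Lambda)\bmod\Lambda'|\gg w(\Lambda)/w(\Lambda').\tag{6}$$

For each $j\in J(\Lambda)$ fix $u_j\in\Lambda$ with pivot $j$. Consider the sums
$$\sum_{j\in J(\Lambda)\setminus J(\Lambda')}m_ju_j,\qquad m_j\in\mathbb Z,\quad0\le m_j<\eta S_j.$$
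Only terms with $j\ge t$ contribute to the $t$-th coordinate, and for them $S_j\le S_t$. So the sums lie in $I_\lambda$ if $\eta\in(0,1]$ is small in terms of $\lambda$ and the $u_j$. They are distinct modulo $\Lambda'$, because the difference of two of them has its pivot outside $J(\Lambda')$. There are at least $\eta^lw(\Lambda)/w(\Lambda')$ of them. This proves (6).

Now let $\Lambda_K=\{v\in\mathbb Z^l:\sum v_j\gamma_j\in K\}$, and let $\mathbb Z^j$ be spanned by the first $j$ unit vectors. Then
$$\Gamma_j\cap K\cong(\Lambda_K\cap\mathbb Z^j)/(\Lambda_0\cap\mathbb Z^j),\qquad\operatorname{rk}(\Lambda\cap\mathbb Z^j)=|J(\Lambda)\cap\{1,\dots,j\}|.$$
Hence $\nu(K)=w(\Lambda_K)/w(\Lambda_0)$, and (a) is (6) for $\Lambda=\Lambda_H$ and $\Lambda'=\Lambda_K$.

For (b), translate $I_1\cap\Lambda_H$ by representatives in $I_\lambda$ of the classes of $I_\lambda$ modulo $\Lambda_H$. The translates are disjoint subsets of $I_{\lambda+1}$, so
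$$|\Gamma(\lambda S)\bmod H|\cdot|I_1\cap\Lambda_H|\le|I_{\lambda+1}|\ll S_1\cdots S_l=w(\Lambda_G).$$
By (6) with $\Lambda'=0$, we have $|I_1\cap\Lambda_H|\gg w(\Lambda_H)$. This gives (b). ∎

## 5. Proof of Theorem A

By Lemma 7, the $H_i$ range over a finite set as $S$ varies. Fix a projective embedding of each quotient $G/H_i$, and give $H_i$ the embedding induced from $G$. Constants depending on these data can then be taken independent of $S$.

Choose an integer $e\ge1$ such that every section of $\mathcal O(D)$ on $\overline G$ with $D\ge e$ comes from a form. Taking $e$-th powers of sections gives, for all $D\ge1$,
$$B_G(\Gamma(S),T,eD)\subset\mathcal B(S,T,D)\subset B_G(\Gamma(S),T,D).$$
So it suffices to prove the theorem for $B_G$.

**Part 1.** Let $\pi:G\to G/H_i$ be the quotient map, and let $\Omega=\pi(\Gamma(S))$. The set $\Omega^*$, formed in $G/H_i$, is contained in $\pi(\Gamma((n+2)S))$.

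Let $K\supset H_i$ be an algebraic subgroup. Lemma 8(b) for $H=H_i$, Lemma 8(a) for $H=G$, and (5) give
$$\frac{|\Omega^*|}{|\Omega\bmod(K/H_i)|}\le c_1\frac{\nu(G)/\nu(H_i)}{\nu(G)/\nu(K)}\le c_1\,\mathfrak S_i^{\dim(K/H_i)},$$
with $c_1\ge1$ independent of $S$ and $K$. So Corollary 6(a) applies in $G/H_i$ with $\sigma=c_1\mathfrak S_i$. It gives $B_{G/H_i}(\Omega,T,c_2\mathfrak S_iT)=\Omega$ for a constant $c_2$. By Lemma 4 for $\pi$,
$$B_G(\Gamma(S),T,ac_2\mathfrak S_iT)\subset\pi^{-1}(\Omega)=\Gamma(S)+H_i.$$

**Part 2.** Let $\Omega=\Gamma\big(\tfrac{\varepsilon}{n+2}S\big)\cap H_i$. The set $\Omega^*$, formed in $H_i$, is contained in $\Gamma(\varepsilon S)$.

For every algebraic subgroup $K\subsetneq H_i$, Lemma 8(a) and (5) give
$$|\Omega\bmod K|\ge c_3^{-1}\frac{\nu(H_i)}{\nu(K)}\ge(\mathfrak S_{i-1}/c_3)^{\dim H_i-\dim K},$$
with $c_3\ge1$ independent of $S$ and $K$. For $K=H_i$, the two outer terms both equal $1$. So Corollary 6(b) applies in $H_i$. It gives $B_{H_i}(\Omega^*,T,\mathfrak S_{i-1}T/c_4)=H_i$ for a constant $c_4$.

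If $g\in\Gamma((1-\varepsilon)S)$, then $g+\Omega^*\subset\Gamma(S)$. By Lemma 4 for the inclusion $H_i\to G$,
$$g+H_i\subset B_G\big(\Gamma(S),T,\mathfrak S_{i-1}T/(ac_4)\big).$$
This proves Theorem A. ∎

## 6. A by-product: the rank of the evaluation map

**Theorem B.** *For all $S$ and all positive integers $T$ and $D$, the evaluation map*
$$H^0(\overline G,\mathcal O(D))\longrightarrow\bigoplus_{\omega\in\Gamma(S)}\mathcal O_{G,\omega}/\mathfrak m_\omega^T$$
*has rank*
$$\asymp\ \prod_{i=0}^{r-1}\min(D,\mathfrak S_iT)^{\dim H_{i+1}-\dim H_i}.$$
*The implied constants depend only on $G\subset\mathbb P^N$ and $\gamma_1,\dots,\gamma_l$.*

*Proof.* For $D<e$, both quantities lie between $1$ and a constant. So we may assume that the rank is $\rho=\rho(\Gamma(S),T,D)$. For $x>0$ put
$$\Phi(x)=\min_K\frac{\nu(G)}{\nu(K)}\,x^{\dim K}=\prod_{i=0}^{r-1}\min(x,\mathfrak S_i)^{\dim H_{i+1}-\dim H_i}.$$
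The two expressions agree because the minimum is attained at a vertex of the polygon and the $\mathfrak S_i$ decrease. We must show that $\rho\asymp T^n\Phi(D/T)$.

*Lower bound.* Proposition 5 for $\Omega=\Gamma(S/(n+2))$, together with Lemma 8(a), gives $h(\Gamma(S),bE)\gg\Phi(E)$ for integers $E\ge1$. We have $\Phi(1)=1$ and $\Phi(x)\le\Phi(tx)\le t^n\Phi(x)$ for $t\ge1$. It follows that
$$h(\Gamma(S),E)\gg\Phi(E+1)\qquad\text{for all integers }E\ge0.$$
The rank $\rho$ is non-decreasing in $T$. It is also non-decreasing in $D$, as one sees by multiplying by a linear form with no zero on $\Gamma(S)$. If $D\ge T$, apply Lemma 3(a) with $E+1=\lfloor D/T\rfloor$. If $D<T$, first replace $T$ by $D$, which leaves $T^n\Phi(D/T)=D^n$ unchanged.

*Upper bound.* Let $H=H_i$ attain the minimum in $\Phi(D/T)$. By Lemma 8(b), the set $\Gamma(S)$ meets $\ll\nu(G)/\nu(H)$ cosets $g+H$. For each coset, it suffices to find $\ll D^{\dim H}T^{n-\dim H}$ linear conditions that force a form $P$ of degree $D$ to vanish to order $T$ in $G$ at every point of the coset.

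Choose a smooth locally closed subvariety $Y\subset G$ through $g$ whose tangent space at $g$ is complementary to that of $g+H$. Addition $H\times Y\to G$ is then étale along $H\times\{g\}$. From the proof of Lemma 4, take a tuple $F$ representing addition on $G$ with $F(0,g)\ne0$.

Using affine coordinates for $y\in Y$ near $g$, view $P(F(x,y))$ as a form in $x$, of degree at most $aD$, with coefficients in $\mathcal O_{Y,g}/\mathfrak m_g^T$. Requiring this form to vanish on $H$ imposes at most
$$h(H,aD)\,T^{n-\dim H}\ll D^{\dim H}T^{n-\dim H}$$
linear conditions on $P$. They force $P$ to vanish to order $T$ at $x+g$ for every $x\in H$ with $F(x,g)\ne0$. These points are dense in $g+H$, and vanishing to order $T$ is a closed condition on the smooth variety $G$. ∎

## References

[A] F. Amoroso, *Polynomials with high multiplicity*, Acta Arith. 56 (1990), 345–364.

[CP] M. Chardin and P. Philippon, *Régularité et interpolation*, J. Algebraic Geom. 8 (1999), 471–481.

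[EV] H. Esnault and E. Viehweg, *Sur une minoration du degré d'hypersurfaces s'annulant en certains points*, Math. Ann. 263 (1983), 75–86.

[F] S. Fischler, *Interpolation on algebraic groups*, Compositio Math. 141 (2005), 907–925.

[FN] S. Fischler and M. Nakamaye, *Connecting interpolation and multiplicity estimates in commutative algebraic groups*, arXiv:1209.2354.

[FN2] S. Fischler and M. Nakamaye, *Seshadri constants and interpolation on commutative algebraic groups*, Ann. Inst. Fourier 64 (2014); arXiv:1205.4088.

[Ma] D. Masser, *Interpolation on group varieties*, in: Approximations diophantiennes et nombres transcendants (Luminy, 1982), Progr. Math. 31, Birkhäuser, 1983.

[MW] D. Masser and G. Wüstholz, *Zero estimates on group varieties I*, Invent. Math. 64 (1981), 489–516.

[Mo] J.-C. Moreau, *Démonstrations géométriques de lemmes de zéros II*, in the same volume as [Ma].

[N] M. Nakamaye, *Multiplicity estimates, interpolation, and transcendence theory*, in: Number Theory, Analysis and Geometry: In Memory of Serge Lang, Springer, 2012.

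[P] P. Philippon, *Lemmes de zéros dans les groupes algébriques commutatifs*, Bull. Soc. Math. France 114 (1986), 355–383.

[SS] G. Scheja and U. Storch, *Über Spurfunktionen bei vollständigen Durchschnitten*, J. Reine Angew. Math. 278/279 (1975), 174–190.

[W] G. Wüstholz, *Multiplicity estimates on group varieties*, Ann. of Math. 129 (1989), 471–500.
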